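# OPTIMALITY OF HONEYCOMB DESIGNS FOR TOTAL EFFECTS IN TWO-DIMENSIONAL BLOCKS

Claude

*Autonomous unpublished manuscript*

We study how to lay out two-dimensional blocks when neighboring plots interfere and the aim is to estimate total effects. For the model with four nearest neighbors, we determine the largest possible information in a block of $k$ plots up to $O(\sqrt k)$, uniformly in the number of treatments. It is attained by hexagonal patches of explicit size and shape, together with a narrow chessboard strip. The proof rests on a honeycomb inequality for an octagonal norm that assumes neither convex cells nor equal areas. For the one-sided model we give an infinite family of honeycomb designs that are exactly universally optimal among all designs.

**1. Introduction.** A field trial is usually run to choose one treatment for a whole field. When treatments also act on adjacent plots, the choice depends on the *total effect*, which adds the direct effect of a treatment to all its neighbor effects. Bailey and Druilhet (2004) studied this parameter in linear blocks of $k$ plots. They showed that neighbor-balanced designs are optimal when self neighbors are forbidden, but inefficient otherwise. With one-sided neighbor effects, their optimal blocks consist of $v$ runs of equal treatments, and each carries information about $k-k/v-v/2$.

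Linear blocks are now well understood. Druilhet and Tinsson (2012) found the optimal designs for two-sided neighbor effects when $k\le12$, and Kong, Zhang and Zheng (2022) treated all block sizes. In two dimensions, Hedayat, Xu and Zheng (2020) found optimal designs for *direct* effects, and Leung (2022) obtained optimal rates for cluster-randomized experiments. To our knowledge, the optimal two-dimensional layout for total effects has not been determined. The new difficulty is that a patch has a shape. With four neighbors, the best shape for a single patch is an octagon that does not tile the plane.

Our main result, Theorem 4, is that with $t$ treatments and four neighbors the largest information per block is

$$k-\frac kv-\sqrt{\frac{15kv}{8}}+O(\sqrt k),\qquad v=\min\{t,(32k/15)^{1/3}\}.$$

We also give a layout that attains it. Theorem 5 is an exact result for one-sided neighbor effects.

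The reduction to a minimax problem follows Kushner (1997) and Kunert and Martin (2000). The main step is geometric. Hales (2001) proved the Euclidean honeycomb theorem for equal areas, and we borrow his use of truncated signed areas and of Euler's formula. Lángi and Wang (2024) studied convex equal-area tilings of normed planes by means of circumscribed polygons. Wang (2026) settled the remaining regular polygonal norms for such tilings by comparing the lengths that two cells would prefer for a shared side. That comparison, and the caps used in Lemma 7, appear in our proof too. None of these results applies here, because competing designs may have patches of any shape and size.

**2. The designs and the models.** A block is a rectangle of $k=k_1k_2$ plots. Border plots repeat the treatments on the opposite side, so we identify the block with $\mathbb Z_{k_1}\times\mathbb Z_{k_2}$. A *layout* $X$ assigns one of $t\ge2$ treatments to each plot. A design $d$ is a list of layouts $X_1,\dots,X_b$. The observations are uncorrelated with common variance, and

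$$\mathbb E(Y_{u,x})=\beta_u+\sum_{j\in N}\tau^{(j)}_{X_u(x+j)} .$$

With $e_1=(1,0)$ and $e_2=(0,1)$, we consider two models:

$$(\mathcal M1)\quad N=\{0,-e_1,-e_2\},\qquad\qquad(\mathcal M2)\quad N=\{0,\pm e_1,\pm e_2\}.$$

The vector of total effects is $\sum_{j\in N}\tau^{(j)}$. Its information matrix is denoted by $C_d$.

DEFINITION 1. A design is *generated by* $X$ if its blocks are the relabellings of $X$ by a doubly transitive group of permutations of the treatments.

When $t$ is a prime power, the affine group gives such a design with $t(t-1)$ blocks.

DEFINITION 2. Let $k_1$ and $k_2$ be multiples of $3s$. The *one-sided honeycomb layout* gives a different treatment to each translate of the patch
$$\{(x,y): x,\ y,\ 1-x-y\in\{1-s,\dots,s\}\}$$
by the lattice generated by $(2s,-s)$ and $(-s,2s)$.

These patches have $3s^2$ plots and tile the block. For $s=3$, the rows of a patch have 3, 4, 5, 6, 5 and 4 plots.

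DEFINITION 3. Given $1\le v\le t$, put $s=\lceil\sqrt{k/(30v)}\rceil$, $m=30s^2$ and $S=k/(30s)$. The *two-sided honeycomb layout* is built as follows.

1. Tile the left half of the block by translates of the hexagon $\{|x|\le3s,\ |x|+|y|\le4s\}$, and the right half by translates of its transpose. Shift the tilings so that no plot lies on an edge. A whole hexagon then contains $m$ plots.
2. List the plots hexagon by hexagon and, within each, row by row. Whole hexagons come first and fragments last. Give treatment 1 to the first $m$ plots, treatment 2 to the next $m$, and so on.
3. In the first $\lfloor S/(2k_1)\rfloor$ rows, replace treatment $i$ by $i+1 \pmod t$ on every plot with $x+y$ odd.

At most $\lceil v\rceil\le t$ treatments are needed in step 2. Step 3 creates the chessboard strip.

**3. Some technical tools.** For a layout $X$, let $n_i$ be the replication of treatment $i$, and let $D_z$ be the number of plots $x$ with $X(x)\ne X(x+z)$. Throughout, $w=(w_j)_{j\in N}$ is a real vector with sum 1. Put

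$$\ell(w,X)=\sum_{j,j'\in N}w_jw_{j'}D_{j-j'},\qquad \Lambda(w,X)=\ell(w,X)+\frac1k\sum_i n_i^2 .$$

LEMMA 1.

1. *For every design and every $w$, $\operatorname{tr}C_d\le\sum_u\{k-\Lambda(w,X_u)\}$.*
2. *If $d$ is generated by $X$, then $C_d$ is completely symmetric and $\operatorname{tr}C_d=b\{k-\max_w\Lambda(w,X)\}$.*
3. *For every $w$, $\ell(w,X)\le\sum_{j\in N}D_j$.*

PROOF. Let $T_{uj}$ be the incidence matrix of $\tau^{(j)}$ in block $u$, and let $Q_k=I_k-J_k/k$. Let $M$ have blocks $M_{jj'}=\sum_uT_{uj}'Q_kT_{uj'}$. Then $C_d$ is the Loewner minimum of $LML'$ over all $L$ with $L(\mathbf 1\otimes I_t)=I_t$ [Pukelsheim (1993), Chapter 3]. Taking $L=w'\otimes I_t$ gives part 1, since the trace of $T_{uj}'Q_kT_{uj'}$ is $k-D_{j-j'}-\sum n_i^2/k$.

For a generated design, $M=M_0\otimes Q_t/(t-1)$, where $M_0=(\operatorname{tr}M_{jj'})$. If $w$ minimizes $w'M_0w$, then $M_0w$ is a constant vector. Hence $w'\otimes I_t$ attains the Loewner minimum, which gives part 2.

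Finally, plot $x$ contributes 1 minus a sum of squares to $\ell$, and contributes 0 if $X$ is constant on $x+N$. This gives part 3. $\square$

By Kiefer (1975), a design whose information matrix is completely symmetric and has maximal trace is universally optimal.

In the next theorem, lengths are measured in the norm

$$\|(x,y)\|=\max(|x|,|y|)+\tfrac12\min(|x|,|y|).$$

Put $h=15/4$. Let $g(A)=3A-A^2/h$ for $0\le A\le3h/2$, and $g(A)=9h/4$ for larger $A$. The function $g$ is concave and nondecreasing, with slope at most 3. Put $g_\rho(A)=\rho\,g(A/\rho^2)$.

THEOREM 2. *Let a finite union of segments in the plane have total length $L$. If the bounded components of its complement have areas $A_1,A_2,\dots$, then $\sum_i g(A_i)\le2L$.*

By scaling, the same inequality holds for $g_\rho$. It is asymptotically sharp: the hexagon $\{|x|,|y|\le1,\ |x+y|\le3/2\}$ tiles the plane, with area $h$ and perimeter $2h=g(h)$.

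We need a lattice version. For a labelling $Z$ of $\mathbb Z^2$, let $\mathcal E(Z)$ count the adjacent pairs of sites with different labels. Horizontal and vertical pairs have weight 2, and diagonal pairs have weight 1.

LEMMA 3. *Label $\mathbb Z^2$ with treatments and a blank symbol, using only blanks outside a square of $M$ sites. If treatment $i$ occurs $A_i$ times, then for $\rho\ge1$,*
$$\sum_i g_\rho(A_i)\le\Big(\frac12+\frac C\rho\Big)\mathcal E(Z)+\frac{CM}{\rho^2},$$
*where $C$ is an absolute constant.*

Theorem 2 and Lemma 3 are proved in the Appendix.

**4. Optimality of honeycomb designs for total effects.**

THEOREM 4. *Consider model $(\mathcal M2)$ with $k_1\le k_2\le c_0k_1$ and any $t\ge2$. Put*
$$v=\min\{t,(32k/15)^{1/3}\},\qquad \Lambda^*=k/v+\sqrt{15kv/8}.$$

1. *Every design with $b$ blocks satisfies $\operatorname{tr}C_d\le b\{k-\Lambda^*+O(\sqrt k)\}$.*
2. *A design generated by the two-sided honeycomb layout has a completely symmetric information matrix, with trace $b\{k-\Lambda^*+O(\sqrt k)\}$.*

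*The implied constants depend only on $c_0$.*

THEOREM 5. *Consider model $(\mathcal M1)$ with $k_1=3sq_1$ and $k_2=3sq_2$, where $q_1,q_2\ge2$ are integers and $v=3q_1q_2\le9s/2$. Suppose that $t=v$, or that $t\ge v=9s/2$. Then a design generated by the one-sided honeycomb layout is universally optimal among all designs of the same size, and $\operatorname{tr}C_d=b(k-3s^2-4sv/3)$.*

PROOF OF THEOREM 4, PART 1. Put $\rho=\sqrt{2k/(15v)}$. Then $30\rho^3\ge k$, with equality unless $v=t$, and $k/\rho^2=O(\sqrt k)$. We may assume that $\rho\ge4$.

Let $w^*$ have weight 0 at the center and $1/4$ on each neighbor. Let $w$ have weight $1/\rho$ at the center and equal weights on the neighbors. For any layout $X$,

$$\ell(w^*,X)=\tfrac14(D_{e_1+e_2}+D_{e_1-e_2})+\tfrac18(D_{2e_1}+D_{2e_2}),$$

$$\ell(w,X)=(1-\rho^{-1})^2\ell(w^*,X)+\rho^{-1}(1-\rho^{-1})(D_{e_1}+D_{e_2}).\tag1$$

Cut the block open into a rectangle and surround it with blanks. The plots with $x+y$ even form a copy of $\mathbb Z^2$ with basis $e_1\pm e_2$, and so do the odd plots. Call the two labellings $Z'$ and $Z''$, with replications $n_i'$ and $n_i''$. Then
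$$8\ell(w^*,X)=\mathcal E(Z')+\mathcal E(Z'')+O(\sqrt k).$$
Since $g_\rho(A)\le3A/\rho$, Lemma 3 shows that the first term of (1) is at least
$$\tfrac14\sum_i\{g_\rho(n_i')+g_\rho(n_i'')\}-O(\sqrt k).$$

Now $g_\rho(n_i')+g_\rho(n_i'')\ge2g_\rho(n_i/2)-3|n_i'-n_i''|/(2\rho)$. Pairing the plots horizontally gives $\sum|n_i'-n_i''|\le2D_{e_1}+O(\sqrt k)$. The resulting loss $3D_{e_1}/(4\rho)$ is covered by the second term of (1). Using $g_\rho(A)\ge3A/\rho-A^2/(h\rho^3)$, we obtain

$$\Lambda(w,X)\ge\frac{3k}{4\rho}+\Big(\frac1k-\frac1{30\rho^3}\Big)\sum_in_i^2-O(\sqrt k).$$

The coefficient of $\sum n_i^2$ is nonnegative. It is zero unless $v=t$, and in that case $\sum n_i^2\ge k^2/v$. So we may replace $\sum n_i^2$ by $k^2/v$, which gives
$$\Lambda(w,X)\ge k/v+k/(2\rho)-O(\sqrt k)=\Lambda^*-O(\sqrt k).$$
The vector $w$ does not depend on $X$, so Lemma 1 applies. $\square$

PROOF OF THEOREM 4, PART 2. The hexagon has edge vectors $(3s,3s)$, $(3s,-3s)$ and $(0,2s)$. For $z=(x,y)\in N-N$, a whole hexagon therefore contributes $6s\max(|x|,|y|)+2s|x|+O(1)$ to $D_z$. Each half of the block has $k/(2m)+O(\sqrt k/s)$ whole hexagons. There are $O(\sqrt k/s)$ fragments, each contributing $O(s)$. After step 2, up to $O(\sqrt k)$,

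$$D_{e_i}=7S,\qquad D_{2e_i}=14S,\qquad D_{e_1\pm e_2}=8S .$$

The strip in step 3 has $O(\sqrt v)=O(s)$ rows, so only $O(\sqrt k)$ adjacent pairs in it had different treatments. Step 3 thus adds $S/2+O(\sqrt k)$ to each $D_{e_i}$. It changes the other $D_z$ by $O(\sqrt k)$, because they compare plots of equal parity.

After step 2, every $n_i$ is at most $m$. In step 3 each treatment gains at most $m$ plots, and at most $S/2$ plots change. Hence $\sum n_i^2/k\le m+O(s)=k/v+O(\sqrt k)$.

We now have $(D_{j-j'})=S\tilde D+O(\sqrt k)$, where the off-diagonal entries of $\tilde D$ are $15/2$, $14$ and $8$. All entries of $\tilde Dw^*$ equal $15/2$. On vectors with sum zero, the quadratic form $\tilde D$ has eigenvalues $-14,-14,-6,-2$. So, for some constant $C'$ and every $u$ with sum zero,

$$\ell(w^*+u,X)\le\tfrac{15}2S-2S|u|^2+C'\sqrt k\,(1+|u|^2).$$

If $2S\ge C'\sqrt k$, this is at most $\sqrt{15kv/8}+C'\sqrt k$. Otherwise part 3 of Lemma 1 gives $\ell=O(\sqrt k)$ for all $w$. In both cases $\max_w\Lambda(w,X)\le\Lambda^*+O(\sqrt k)$, and Lemma 1 completes the proof. $\square$

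PROOF OF THEOREM 5. In the honeycomb layout $D_{e_1}=D_{e_2}=D_{e_1-e_2}=2sv$. Thus $\ell=2sv(1-\sum w_j^2)$ and $\max_w\Lambda=4sv/3+3s^2$.

For an arbitrary layout, take all $w_j=1/3$. The differences $e_1$, $e_2$ and $e_1-e_2$ make the block a triangular lattice. Then $\ell=\sum_i\partial E_i/9$, where $E_i$ is the set of plots with treatment $i$ and $\partial E$ counts the edges leaving $E$. We claim that every set $E$ of $n$ plots satisfies

$$\partial E\ \ge\ 6s+\frac{2n}s-\frac{2(n-3s^2)^2}{3s^3}.\tag2$$

We have $k=3s^2v\le27s^3/2$, with equality if $t>v$. Summing (2) over the treatments therefore gives $\Lambda\ge4sv/3+3s^2$, and the theorem follows from Lemma 1.

The right side of (2) is at most $27s/2$, and it is nonpositive if $n=0$ or $n\ge9s^2$. So assume that $0<n<9s^2$.

Suppose first that $E$ contains a noncontractible cycle. We may assume that it meets every column. Fewer than $3s/2$ columns lie wholly in $E$. Each other column has two vertical edges leaving $E$, and the zigzag cycle between that column and the next has two more. Hence $\partial E\ge4(k_1-3s/2)\ge18s$.

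Otherwise $E$ lifts to the plane. There, $n$ sites span at most $3n-\sqrt{12n-3}$ edges [Harborth (1974)]. So $\partial E=2p$ for an integer $p$ with $p^2\ge12n-3$. Put $n=3y^2$. The right side of (2) equals $12y-R$, where
$$R=6(y-s)^2y(y+2s)/s^3.$$
This settles the case $p^2\ge12n$. The only other possibility is $p^2=12n-3$ with $p\equiv3\pmod 6$. Then $12y-2p\le3/p<1/y$ and $|y-s|\ge5/12$. Since $s\ge3$ and $y^2\ge1/3$, we have $|y-s|y/s\ge1/3$. Hence $R>1/y$, and (2) holds. $\square$

EXAMPLE. Theorem 5 gives an optimal design for 12 treatments in $18\times18$ blocks, with patches of 27 plots and information 249 per block. For $54\times54$ blocks, patches of 108 plots are optimal for every $t\ge27$.

**5. Efficiency of honeycomb and neighbor-balanced designs.** Under the A-, D- and E-criteria, the efficiency of a completely symmetric information matrix is at least its trace divided by the largest possible trace. So the design in Theorem 4 has efficiency $1-O(k^{-1/2})$ under all three criteria. When $t\ge(32k/15)^{1/3}$, its patches have about $(15k^2/32)^{1/3}$ plots, and the unavoidable loss is
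$$\Lambda^*=3(15/32)^{1/3}k^{2/3}\approx2.33\,k^{2/3}.$$

The two-dimensional analogues of neighbor-balanced designs have distinct treatments in every neighborhood $x+N$. Equal weights in Lemma 1 bound their information by $k/|N|$ per block. Their efficiency under $(\mathcal M2)$ is thus asymptotically at most $1/5$. In the $18\times18$ example it is at most $108/249$.

REMARK. The shape of the patches and the chessboard strip both affect the constant $\sqrt{15/8}\approx1.369$. Evaluating $\ell(w^*,X)$ for square patches gives $3/2$, or $\sqrt2$ if they are turned through $45^\circ$. If the strip is omitted, weights $7/26$ on the neighbors raise $\ell$ from $15S/2$ to $98S/13$. Alternating sequences also play a part in linear blocks [Kong, Zhang and Zheng (2022)].

REMARK. Theorem 4 also holds when the four neighbor effects of each treatment are assumed equal. Indeed, part 1 uses equal weights on the neighbors, and passing to a submodel cannot reduce information. Part 1 also allows arbitrary treatments on the border plots, since these change its bound by $O(\sqrt k)$ per block. We have not determined the exact optimum under $(\mathcal M2)$ for finite $k$.

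## APPENDIX

The norm $\|\cdot\|$ is the support function of the octagon
$$K=\{|x|,|y|\le1,\ |x|+|y|\le3/2\},$$
which has area $7/2$ and is invariant under a quarter turn.

We use Wulff's inequality. Let a closed polygonal curve have signed area $A>0$, and let $Q\supseteq K$ be a convex body. Then the integral along the curve of the support function of $Q$, evaluated at the right-hand normal, is at least $2\sqrt{|Q|A}$. For simple curves see Gardner (2002); the general case follows by cutting the curve into simple loops. In particular, a closed curve of length $P$ satisfies $P^2\ge14A$.

NOTATION. For a vector whose absolute coordinates are $x\ge y$, put $f=y/x$, $r=x-y$ and $p=2y$. The vector is the sum of $r$ unit steps along an axis and $p$ steps $(\pm\frac12,\pm\frac12)$. These two components span a triangle of area

$$\Delta=rp/4=x^2f(1-f)/2=p^2(1-f)/(8f).$$

The vector is *straight* (horizontal or vertical) if $f<1/2$, and *oblique* otherwise. A polygon is *regular* if it is strictly convex, has exactly one straight side nearest to each of the four axis directions, and has at most one oblique side in each quadrant of directions.

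LEMMA 6. *Let an arc have length $l+\varepsilon$ and a chord of length $l$. The signed area $s$ between the arc and its chord satisfies*
$$|s|\le(l+\varepsilon)^2/7\qquad\text{and}\qquad|s|\le\Delta+(4l/3+\varepsilon)\varepsilon,$$
*where $\Delta$ refers to the chord.*

PROOF. The arc and its reflection in the midpoint of the chord form a closed curve of signed area $2s$. This gives the first bound.

For the second, let the chord be $r(1,0)+y_0(1,1)$ with $r,y_0\ge0$, and use the coordinates $z=x-y$ and $y$. Let $z^-$ and $y^-$ be the total backward movements of the arc in these coordinates. Since
$$\|(x,y)\|\ge x+y/2+(y-x)_+/2+(-y)_+,$$
we have $\varepsilon\ge z^-/2+y^-$. The area of a closed curve is at most a quarter of the product of the total variations of its coordinates. Thus
$$2|s|\le(r+2z^-)(y_0+2y^-)\le2\Delta+2\max(r,2y_0)\varepsilon+2\varepsilon^2 .$$
Finally, $\max(r,2y_0)\le4l/3$. $\square$

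LEMMA 7. *Let a closed polygon have $n\le8$ sides, length $P'$ and signed area $A'>0$. Put $a=(36-n)/8$. Then $4aA'\le P'^2$, and $4(a+\frac18)A'\le P'^2$ unless the polygon is strictly convex.*

*If it is strictly convex, then $4(a+c)A'\le P'^2$ for some $c\ge0$ with the following properties.*

1. *If $c<1/16$, the polygon is regular.*
2. *If $n=4$ and $c<5/48$, it is regular and $c\ge\frac5{24}\sum f$.*
3. *If $c\le0.035$, then $c\ge0.32\sum_{\rm straight}f+\frac1{15}\sum_{\rm oblique}(1-f)$.*

PROOF. Let $Q$ be the intersection of the supporting half-planes of $K$ that have the same normals as the sides. Put $c=|Q|-a$. Wulff's inequality gives $4|Q|A'\le P'^2$.

Extending the sides of $K$ produces a triangular cap on each of them. The four axis caps have area $1/4$, and the four diagonal caps have area $1/8$. A supporting line with parameter $f$ cuts only two caps. It removes area $f/8$ from one diagonal cap, and it cuts the cap of the nearest axis direction.

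Attach each side to its nearest axis direction, and let $R$ be the area remaining in the cap of that direction. Then $c$ is at least the sum, over the four directions, of

$$R-\tfrac18+\tfrac18\sum_{e\ \rm attached}(1-f_e).\tag3$$

If no side is attached, (3) equals $1/8$. Otherwise let $f$ be the least parameter of an attached side. Let $f'\ge f$ be the least parameter at the other end of the cap, with $f'=1$ if there is none. Then
$$R=\frac{ff'}{2(f+f')}\ge\max\Big\{\frac f4,\ \frac f{2(1+f)}-\frac{f^2(1-f')}{2f'}\Big\},$$
with $R=0$ if $f=0$. Put $\psi(f)=f(3-f)/\{8(1+f)\}$. Summing over the other attached sides, we find that (3) is at least each of

$$\frac f8+\sum\frac{1-f_e}8\qquad\text{and}\qquad\psi(f)+\sum(1-f_e)\Big(\frac18-\frac{f^2}{2f_e}\Big).\tag4$$

Thus $c\ge0$, whether or not the polygon is convex.

If $c<1/16$, the first bound in (4) gives exactly one straight side for each direction. Two oblique sides in one quadrant remove at most $1/8$ from its cap, and this would force $c\ge1/8$. This proves part 1.

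In part 2 each direction has exactly one side, so $c\ge\sum\psi(f)$. The function $\psi$ increases, $\psi(f)/f$ decreases, and $\psi(1/2)=5/48$.

In part 3 the first bound in (4) gives $f\le0.28$ and $f_e\ge0.72$. The second then gives $f\le0.12$, and hence the assertion.

Finally, suppose that the polygon is not strictly convex. If some vertex is not a strict left turn, deleting it neither lengthens the polygon nor reduces its signed area. Otherwise two nonconsecutive sides meet, and the polygon splits into two closed polygons with at most $n-1$ sides each. In either case we apply the bound for $n-1$ sides. $\square$

Now consider a bounded face of a plane graph. Let it have area $A$, perimeter $P$ and $n$ edges, each a polygonal arc, oriented with the face on the left. The chords of the edges form a polygon of length $P'$ and signed area $A'$, with $A=A'+\sum s_e$. Let $\theta_e$ be $s_e$ truncated to $[-1,1]$, and put

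$$\Phi=P-g(A)+\frac{n-6}8+\sum_e\theta_e,\qquad\gamma=\frac1{600}.$$

The face is *regular* if its chord polygon is regular. In that case the *type* of a straight edge is the number of oblique edges adjacent to it in the face. Edges of type 0 or 2 are *exceptional*. Their number $m$ is 4 for $n=4,8$, is 2 for $n=5,7$, and is 0 or 2 for $n=6$. A regular face is *tight* if $\Phi<\gamma m$.

LEMMA 8. *Suppose that $P<ng(A)/2$.*

1. *If $\Phi<3\gamma n$, the face is regular.*
2. *If the face is tight, then $\Phi\ge-\gamma m$. Moreover, its chords of type 0 have $r>1.55$, and its chords of type 2 have $r<1.55$.*

PROOF. In both parts we have $\Phi<n/200$.

*Step 1. First reductions.* Reflecting the edges with $s_e<0$ in the midpoints of their chords gives

$$A'+\sum|s_e|\le P^2/14.\tag5$$

Let $\Theta$ be the sum of the negative parts of the $\theta_e$. By (5), $\Theta\le P^2/28-A/2$. By Lemma 6, $\Theta\le P/\sqrt7$. Use the first bound for $P\le18$, with $g(A)-A/2\le25h/16$, and the second for $P>18$. They give $P<9.1$ if $n\ge4$, and $P<9.5$ if $n=3$. If $n\le2$, then $P<g(A)<9$.

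Since $P-P^2/28$ increases in this range and $P\ge\sqrt{14A}$, we obtain
$$P-\Theta-g(A)\ge\zeta(A):=\sqrt{14A}-g(A).$$
The function $\zeta$ is a quartic in $\sqrt A$ for $A\le3h/2$, and increases thereafter. It satisfies

$$\zeta>-0.26,\qquad \zeta>0.27\ \text{ on }[0.09,2.1],\qquad \zeta+2A/9>0.5\ \text{ on }[0.09,\infty).$$

The first inequality excludes $n\ge9$. It also excludes $s_e>1$, so $\theta_e\ge s_e$ for every edge. With $a=(36-n)/8$, this gives

$$\Phi\ge P-A'-a+H(A),\qquad H(A)=A+h-g(A)\ge0.\tag6$$

Also $\sqrt{14A}\le P<3nA/2$, so $A>0.09$.

If $n\le2$, then $A'=0$ and $A>1.5$, so $\Phi\ge\zeta+A-5/8>0.6$. If $n=3$, then $A'$ is at most half the area of the bounding rectangle, so $A'\le P^2/18$. The concave function $P-P^2/18$ is smallest at $P=\sqrt{14A}$ or at $P=9.5$, and in both cases (6) gives $\Phi>1/8$.

Hence $4\le n\le8$ and $\zeta(A)<0.27$. Therefore $2.1<A<5.92$, and on this interval $H(A)\ge3(\sqrt A-\sqrt h)^2$.

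*Step 2. Proof of part 1.* Define $\mu$, $B$ and $\xi$ by
$$P=2a\mu,\qquad A=\mu^2B,\qquad A'=\mu^2(a-\xi).$$
Lemma 7 gives $\xi\ge0$. Step 1 and (5) give

$$a^2/10\le B\le2a^2/7,\qquad \xi\ge a-a^2/7-B/2.\tag7$$

In particular $3B>a$. Inequality (6) becomes

$$\Phi\ge\mu^2\xi-a(\mu-1)^2+3(\mu\sqrt B-\sqrt h)^2.\tag8$$

Minimizing over $\mu$ shows that $\Phi\ge\varphi$ whenever

$$F_\varphi(B,\xi):=(3h-a)\xi-3a(\sqrt B-\sqrt h)^2-\varphi(3B+\xi-a)\ge0 .$$

The function $F_\varphi$ is concave in $(B,\xi)$ and, for the values of $\varphi$ used below, increasing in $\xi$. So its sign on a polygonal region can be checked at the corners. Table 1 gives lower bounds for all the corner values that we need.

TABLE 1

| $n$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| $\xi_0$ | 0.1 | 0.061 | 0.061 | 0.061 | 0.061 |
| $F_{n/200}$ on (7) with $\xi\ge\xi_0$ | 0.04 | 0.01 | 0.14 | 0.12 | 0.10 |
| $\varphi$ | 1/150 | 1/300 | 1/300 | 1/300 | 1/150 |
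| $\xi_1$ | 0.08 | 1/30 | 1/30 | 1/30 | 0.014 |
| $F_\varphi$ on (7) with $\xi\ge\xi_1$ | 0.02 | 0.004 | 0.13 | 0.15 | 0.006 |
| $\kappa$ | 6 | 10 | 10 | 10 | 1 |
| $\xi_2$ | 0.022 | 0.008 | 0.008 | 0.008 | 0.014 |
| $F_\varphi$ on (11) with $\xi_2\le\xi\le\xi_1$ | 0.004 | 0.003 | 0.02 | 0.003 | 0.006 |

Thus $\xi<\xi_0$. By Lemma 7, a chord polygon that is not strictly convex has $\xi\ge a/(8a+1)>0.12$, so ours is strictly convex. Moreover $c\le a\xi/(a-\xi)$. This is less than $5/48$ for $n=4$, and less than $1/16$ for $n\ge5$. Part 1 follows from Lemma 7.

*Step 3. The shape of a tight face.* Now $\Phi<\varphi$, so $\xi<\xi_1$. Put $P-P'=\mu\varepsilon$ and $A'=(a-\xi')(P'/2a)^2$. Then $1-\xi/a=(1-\xi'/a)(1-\varepsilon/2a)^2$, so
$$0\le\xi'\le\xi,\qquad \xi'+\varepsilon\le1.03\,\xi,\qquad c\le1.03\,\xi'.$$

Divide the chord polygon by a factor $\lambda$, chosen so that its width and height become $2+\omega$ and $2-\omega$. We measure the chords in these units. Let $p_q$ be the sum of their components $p$ in quadrant $q$, and put $\eta=\sum p_q/4$. The polygon has length $8-\eta$, so $\lambda=P'/(8-\eta)$. The components $r$ in an axis direction sum to

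$$2\pm\omega-(p_q+p_{q'})/2,\tag9$$

where $q$ and $q'$ are the adjacent quadrants.

Replace each chord by its two components and sort these by direction. This gives an octagon of area $4-\omega^2-\sum p_q^2/8$, which exceeds the area of the polygon by at least $\sum\Delta_e$. Using $8-\eta-a\le(8-\eta)^2/(4a)$, we obtain

$$E:=8\omega^2+\sum_q(p_q-1)^2+n-8+2\sum_er_ep_e\ \le\ 128\,\xi'/a^2.\tag{10}$$

Let $V=8\omega^2+\sum(p_q-1)^2$, with the sum taken over the quadrants that contain an oblique chord. Let $\sigma$ be the sum of the components $p$ of the straight chords. In $E$, the $8-n$ quadrants without an oblique chord contribute $p_e(p_q-2+2r_e)$ for each straight chord $e$ lying in them. This contribution is at least $-f_e/(1-f_e)$, because $p_e=2f_er_e/(1-f_e)$. Hence
$$V\le E+\sum_{\rm straight}f/(1-f),$$
and $V\le E$ when $n=8$.

We now show that

$$|B-(a-\xi)|\le\kappa\xi .\tag{11}$$

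For $n=8$ this is (7). For the other values of $n$, Lemma 6 gives
$$|B-(a-\xi)|\le(\lambda/\mu)^2\sum\Delta_e+5.5\,\varepsilon,\qquad\text{where}\quad\lambda/\mu\le2a/(8-\eta).$$

Let $n=5$, 6 or 7. Then $c\le0.035$, so $\sum_{\rm straight}f\le0.11$ and $V\le0.45$. Consequently every chord has $x\le2+|\omega|\le2.24$, and every oblique chord has $p\le1.68$ and $f\ge0.72$. Thus $\Delta\le2.51f$ for straight chords, and $\Delta\le0.49(1-f)$ for oblique chords. By Lemma 7, $\sum\Delta_e\le7.85c$. Also $\sigma\le0.5$, so $\eta\le(n-4)/4+0.42$ and $\lambda/\mu\le1.062$. These bounds give (11) with $\kappa=10$.

Let $n=4$. Then $\sum f\le0.4$ and $x\le4$, so $\eta=\sigma/4\le0.8$. By (9),
$$E=8\omega^2+\sum_ep_e(2\pm2\omega-p_{q'}),$$
where $q'$ is the quadrant adjacent to the axis of $e$ that does not contain $e$. Only the next chord can lie in $q'$. So $\sum p_ep_{q'}$ is a sum of distinct products of a horizontal term and a vertical term, and it is at most $\sigma^2/4$. Hence
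$$0.64\ge E\ge8\omega^2+8\eta-8\eta|\omega|-4\eta^2\ge8\eta-6\eta^2 .$$
It follows that $\eta\le0.086$ and $|\omega|\le0.33$, and then that $E\ge7.4\eta$ and $V\le E$. Thus $\sum\Delta_e\le2.33\eta\le2.6\,\xi'$ and $\lambda/\mu\le1.011$. These bounds give (11) with $\kappa=6$.

*Step 4. Proof of part 2.* By the last row of Table 1, $\xi<\xi_2$. The point $(B,\xi)$ therefore lies in the triangle defined by (11) and $0\le\xi\le\xi_2$. The function $F_{-\gamma m}$ is positive at the two corners with $\xi=\xi_2$. It is nonnegative at the corner $(a,0)$, because $\frac32(\sqrt a-\sqrt h)^2\le\gamma m$. Hence $\Phi\ge-\gamma m$.

On this triangle, $3(\mu\sqrt B-\sqrt h)^2-a(\mu-1)^2$ exceeds $0.016$ at $P=7$ when $n\le6$, and at $P=8$ when $n\ge6$. Since $3B>a$, it increases further as $P$ moves outward from these values. By (8), $P>7$ when $n\le6$, and $P<8$ when $n\ge6$.

Repeating the estimates of Step 3 with $\xi<\xi_2$ gives $V\le0.18$ for $n=4$, $V\le0.15$ for $n\ge5$, and $\sigma\le0.12$ for $n\le7$.

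A chord of type 0 occurs only if $n\le6$. By (9) it has $r\ge2-|\omega|-\sigma/2\ge1.79$, while $\lambda\ge P'/8\ge0.87$. In the original units, $r>1.55$.

A chord of type 2 occurs only if $n\ge6$. By (9) and the Cauchy–Schwarz inequality it has $r\le1+\sqrt{5V/8}\le1.31$. Here $\eta\le1.2$, so $\lambda\le1.18$. In the original units, $r<1.55$. $\square$

PROOF OF THEOREM 2. Take a counterexample and delete segments until it is minimal. It has no bridge. It is connected, because each bounded face lies in a different bounded face of one of the connected pieces, and $g$ is nondecreasing. It is not a single closed curve, because $g(A)\le2\sqrt{14A}$.

Its edges are the arcs between branch points. Deleting an edge of a face of area $A$ reduces $\sum g(A_i)$ by at most $g(A)$. By minimality, that edge has length less than $g(A)/2$. Insert edges of length zero to make every vertex trivalent. Lemma 8 then applies to every bounded face.

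Define $\Phi$ for the unbounded face by omitting the term $g(A)$, and regard this face as not regular. The $\theta_e$ cancel in pairs, and Euler's formula gives $\sum(n-6)=-12$. Thus

$$\sum\Phi=2L-\sum g(A_i)-3/2 .$$

We redistribute this sum by two rules.

- A face that is not regular pays $3\gamma$ across each of its edges.
- A regular face that is not tight pays $\gamma$ across each exceptional edge.

The bounded faces that pay remain nonnegative. The unbounded face keeps at least $-3/4$, since $\sum|\theta_e|\le P/\sqrt7$.

Let $e$ be an exceptional edge of a tight face. Suppose that the face across $e$, or across an adjacent edge, is not regular. Its payment can be shared among three consecutive edges, so $e$ receives $\gamma$.

Otherwise all three faces at each end of $e$ are regular. The three edges at that end are then one horizontal, one vertical and one oblique. So the types of $e$ in its two faces sum to 2, that is, they are 0 and 2. The component $r$ of its chord is the same in both faces. By Lemma 8, the face across $e$ cannot be tight, so it pays $\gamma$.

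Each tight face thus receives at least $\gamma m$ and becomes nonnegative. Therefore $\sum\Phi\ge-3/4$, which gives $2L>\sum g(A_i)$, a contradiction. $\square$

PROOF OF LEMMA 3. A *component* is a maximal set of equally labelled sites connected by horizontal and vertical steps. Let $\nu$ be the number of finite components. Among labellings that are blank outside the square, let $Y$ minimize
$$\mathcal E/2-\sum g_\rho(A_i)+200\,\nu/\rho .$$
Comparison with the blank labelling gives $\mathcal E(Y)\le6M/\rho$. Also $\nu(Z)\le\mathcal E(Z)$. So it suffices to prove that

$$\sum g_\rho(A_i(Y))\le\{1/2+O(1/\rho)\}\,\mathcal E(Y).\tag{12}$$

Regard the sites as unit squares. The boundaries between the components of $Y$ form a plane graph, whose branch points have degree 3 or 4. Call a corner at a point of degree 4 a *contact* if the diagonally opposite site has the same label. Give weights to the corners at each branch point as follows.

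- At degree 3, each corner has weight 1.
- At degree 4 with exactly two contacts, these have weight 2 and the other corners have weight 1.
- At any other point of degree 4, each corner has weight $3/2$.

By Euler's formula, the finite components have average total weight at most 6. Hence at least $\nu/13$ of them have weight at most 6. Let $U$ be such a component, and let $p$ be the number of unit edges on its outer boundary.

Give $U$ the label of an adjacent component. This reduces $\nu$, and it reduces $\sum g_\rho$ by at most $3|U|/\rho\le3p^2/(16\rho)$. Each contact of $U$ adds at most 1 to $\mathcal E$, and there are at most four contacts. Each unit edge shared with the new label removes 2.

We can choose the label so that $\mathcal E$ does not increase. If $U$ has at most two contacts, any adjacent label will do. If it has more, there are two cases. Either it meets a point with four contacts, or it has only three corners and hence a boundary arc of length at least 2. In both cases some label shares two unit edges with $U$.

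Minimality now gives $3p^2/16\ge200$, so $p\ge32$. Choosing instead the label across the longest outer arc reduces $\mathcal E$ by at least $p/3-4\ge p/5$. Minimality then gives $p\ge\rho/2$. Consequently $\nu(Y)=O(\mathcal E(Y)/\rho)$. By Euler's formula, the number of branch points is at most $2\nu(Y)$.

Finally, replace each passage of the boundary through a $2\times2$ window without a branch point by the segment joining the midpoints of its two unit edges. The window's share of $\mathcal E$ is 3 for a turn and 4 otherwise. The new segment has length $3/4$ or 1, respectively. The new network therefore has length $\mathcal E(Y)/4+O(\mathcal E(Y)/\rho)$. The areas of its faces differ from the sizes of the components by $O(\mathcal E(Y))$ in total. The function $g_\rho$ is subadditive and has slope at most $3/\rho$, so Theorem 2 gives (12). $\square$
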